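\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\wred}{\hat R}
\newcommand{\tU}{\tilde U}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\bm}{\bar m}
\DeclareMathOperator{\poi}{poi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{The Worst-Case Redundancy of Every Envelope Class,\\ at Every Length, to Within an Absolute Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Acharya, Jafarpour, Orlitsky and Suresh found single-letter bounds on the worst-case redundancy of a Poisson-sampled envelope class. Their bounds differ by $O(\log n)$, with a constant that depends on the envelope and can be arbitrarily large. We give a single-letter formula whose additive error is at most an \emph{absolute constant}. It holds for every envelope and every length $n$, under both fixed-length and Poisson sampling. The envelope need not be regular and may depend on $n$, so large finite alphabets are included. The formula is a convex program in two variables followed by explicit variance corrections. As an application, we determine the redundancy of distributions over $n$ symbols with probabilities at most $\lambda/n$, and find that the coefficient of $\ln n$ jumps at two values of $\lambda$.
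\end{abstract}

\section{Introduction}

A universal code must describe data whose distribution is known only to lie in a class $\mathcal P$. Identifying codes with distributions $Q$, the price of this uncertainty on the least favorable outcome is the \emph{worst-case redundancy}, or minimax regret. By Shtarkov's formula~\cite{Sht}, it is
\[
\wred(\mathcal P)=\inf_Q\sup_{P\in\mathcal P}\sup_x\ln\frac{P(x)}{Q(x)}
=\ln\sum_x\sup_{P\in\mathcal P}P(x).
\]
We measure it in nats. Write $\mathcal P^n$ for the class obtained by drawing $n$ independent samples from a member of $\mathcal P$. Write $\mathcal P^{\poi(n)}$ when the number of samples is Poisson with mean $n$, and let $\poi(a,m)=e^{-a}a^m/m!$.

On an infinite alphabet the redundancy is infinite unless the class is restricted. Boucheron, Garivier and Gassiat~\cite{BGG} proposed bounding each probability separately. An \emph{envelope} $f=(f_i)$ defines the class
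\[
\cE_f=\Big\{(p_i):\ 0\le p_i\le f_i,\ \sum_i p_i=1\Big\}.
\]
We may assume $0<f_i\le1$, since deleting zeros and truncating at one do not affect the class. Let $F=\sum_i f_i$. The class is empty if $F<1$ and has infinite redundancy if $F=\infty$, so throughout $1\le F<\infty$. The alphabet is finite or countable.

\section{Envelope Classes: Known Results}

General bounds, with applications to power-law and exponential envelopes, appear in~\cite{BGG}. Bontemps~\cite{Bon} found the first-order term for exponential envelopes. Let $\mathcal{POI}_\Lambda$ be the class of Poisson distributions with mean at most $\Lambda$, and let $l_f=\min\{l:\sum_{i\ge l}f_i<1\}$. The main theorem of Acharya, Jafarpour, Orlitsky and Suresh~\cite{AJOS} is
\begin{equation}\label{eq:old}
\sum_{i\ge l_f}\wred(\mathcal{POI}_{nf_i})\le\wred\big(\cE_f^{\poi(n)}\big)\le\sum_{i\ge1}\wred(\mathcal{POI}_{nf_i}).
\end{equation}
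The gap is $O(l_f\log n)$. For $n$ symbols with $f_i=2/n$ it is of order $n$, like the redundancy itself. Their passage to fixed length incurs a further loss, since the lower bound is then evaluated at length $\lfloor n-3(n\wred(\cE_f^n))^{1/2}\rfloor$.

Ben-Hamou, Boucheron and Gassiat~\cite{BBG} extended the method to expected redundancy. For fixed regularly varying envelopes they determined its order, and in the slowly varying case its leading term. Yang and Barron~\cite{YB} built codes from tilted maximized Poisson likelihoods and derived upper bounds for envelope classes. More precise results are known for the unconstrained simplex in all ranges of the alphabet size~\cite{SW}, and for a fixed polytope over a fixed finite alphabet~\cite{DSS}. None of these determines the redundancy with an additive error that is uniform over envelopes.

\section{New Results and Techniques}\label{sec:new}

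For $a>0$ and $\Lambda\ge0$, define a distribution on $m=0,1,2,\dots$ by
\[
q_{a,\Lambda}(m)=\frac1{G(a,\Lambda)}\,\max_{0\le t\le1}\frac{(at)^me^{-\Lambda t}}{m!},
\]
where $G(a,\Lambda)\in[1,e^a]$ is the normalizing sum. Let
\[
\Phi(z,\mu)=\mu+\sum_i\ln G(zf_i,\mu f_i),\qquad
\Psi_n=\min_{z>0,\ \mu\ge1}\Big\{\Phi(z,\mu)+\ln\frac{n!}{z^n}\Big\}.
\]
This program is convex in $(\ln z,\mu)$. In this notation, the upper bound in~\eqref{eq:old} is $\Phi(n,n)-n$.

Given $(z,\mu)$, put $a_i=zf_i$ and $\Lambda_i=\mu f_i$. Let $M_i\sim q_{a_i,\Lambda_i}$ be independent, let $U_i=\min(M_i,\Lambda_i)$, and define
\begin{equation}\label{eq:defs}
\begin{gathered}
V=\sum_i\Var M_i,\qquad \sigma^2=\min_{\kappa\in\mathbb R}\sum_i\Var(U_i-\kappa M_i),\\
w=\max\Big\{y\ge1:\ y^2\le1+\sum_i\E\big[M_i;\,M_i\le(1+1/y)\Lambda_i\big]\Big\}.
\end{gathered}
\end{equation}
Every term involves one symbol only. Our main result, Theorem~\ref{thm:main}, says that at a minimizer of the program
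\[
\boxed{\ \Big|\wred(\cE_f^n)-\Big(\Psi_n-\frac12\ln V-\ln\Big(1+\frac\sigma w\Big)\Big)\Big|\le C\ }
\]
for all $f$ and all $n\ge1$, where $C$ is an absolute constant. The theorem also gives a formula of the same accuracy for the Poisson-sampled class in~\eqref{eq:old}.

The variable $z$ tilts the length, as in~\cite{YB}. The variable $\mu$ is a multiplier for the constraint $\sum p_i=1$, which the upper bound in~\eqref{eq:old} drops. The term $\frac12\ln V$ is the cost of having length exactly $n$. The last term is the cost of the mass constraint: $\sigma$ measures the fluctuation of the fitted mass, and $w$ measures how much of it can be corrected at bounded loss of log-likelihood.

Section~\ref{sec:prelim} collects probabilistic tools. Section~\ref{sec:model} writes the Shtarkov sum exactly as an expectation over the $M_i$, and Section~\ref{sec:single} studies one $M_i$. Section~\ref{sec:main} proves the theorem. Its main difficulty is that a few symbols may carry most of the variance, so no Gaussian approximation holds uniformly. Section~\ref{sec:step} applies the formula to step envelopes.

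\section{Preliminary Results}\label{sec:prelim}

\subsection{Conventions and Two Inequalities}

The letters $c,C$ denote positive absolute constants that may change between occurrences. The symbols $\lesssim$ and $\asymp$ hide such constants, and for matrices they refer to the positive semidefinite order. We write $\|y\|_\Sigma^2=y^T\Sigma^{-1}y$. Taylor's formula gives, for a random variable $Z$,
\begin{equation}\label{eq:exp}
\ln\E e^{Z}\le\E Z+\tfrac12\E[Z^2e^{|Z|}].
\end{equation}

\begin{Lemma}[Feige~\cite{Fei}]\label{lem:feige}
If $Z_1,\dots,Z_j$ are independent and nonnegative, with means at most $\beta$, then $\PP(\sum Z_i\le\sum\E Z_i+\beta)\ge1/13$.
\end{Lemma}

\subsection{Sums of Blocks}

We will extract simple components from the distributions $q_{a,\Lambda}$, following the idea of McDonald's Bernoulli part decomposition~\cite{McD}. A \emph{block of length} $1$ is the uniform distribution on two adjacent integers. A block of length $L\ge2$ is an integer translate of the distribution of a sum of four independent uniform variables on $\{0,\dots,L-1\}$. A block $B$ of length $L$ has variance $\asymp L^2$. The modulus of its characteristic function is $|\cos(\theta/2)|$ or $|\sin(L\theta/2)/(L\sin(\theta/2))|^4$, so
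\begin{equation}\label{eq:block}
|\hat B(\theta)|\le(1+cL^2\theta^2)^{-2}\qquad(|\theta|\le\pi+1).
\end{equation}

\begin{Lemma}\label{lem:hit}
For every $K$ there is $\epsilon>0$ with the following property. Let $Y=\sum_jY_j(1,\kappa_j)$ be a finite sum, where the $Y_j$ are independent blocks of lengths $L_j$ and $\kappa_j\in[0,1]$. Let $k\ge1$, and suppose $\Sigma_Y:=\Cov Y+\diag(0,k^2)\succeq\epsilon^{-2}I$. Let $\Gamma$ be the covariance of a subsum whose terms satisfy $L_j\|(1,\kappa_j)\|_{\Sigma_Y}\le\epsilon$. If $y\in\mathbb Z\times\mathbb R$ and
\[
y-\E Y=y'+\Gamma^{1/2}y'',\qquad\|y'\|_{\Sigma_Y}\le\tfrac12,\quad|y''|\le K,
\]
then $\PP\big(Y\in\{y_1\}\times[y_2-Ck,y_2+Ck]\big)\ge\epsilon/\sqrt{\det\Sigma_Y}$.
\end{Lemma}

\begin{proof}
Suppose there is a sequence of counterexamples with $\epsilon\to0$. We pass to subsequences freely. Let $T$ be independent of $Y$, with variance $k^2$, and be a sum of four i.i.d.\ centered continuous uniform variables. Then $Z=\Sigma_Y^{-1/2}(Y-\E Y+(0,T))$ has identity covariance and bounded fourth moments.

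The vector $Z$ is a sum of independent centered vectors, each uniform on a segment or on a progression whose step tends to zero. Order them by size, and arrange that the $j$th converges in law for each $j$. By Lindeberg's theorem for the remaining terms, $Z$ converges to the sum of a Gaussian vector and an independent series of uniform vectors on segments. This limit is symmetric and log-concave, with identity covariance. Its support is convex and has support function at least one, so it contains the unit disc.

The distinguished subsum contributes an independent Gaussian vector with covariance $\Gamma_\infty=\lim\Sigma_Y^{-1/2}\Gamma\Sigma_Y^{-1/2}$. The support is therefore invariant under translations by the range of $\Gamma_\infty$. Hence $y_\infty=\lim\Sigma_Y^{-1/2}(y-\E Y)$ is interior to the support, and the log-concave limit density $\rho$ is positive there.

Let $\chi(u)=(1-u^2/C^2)(\sin(u/4)/(u/4))^4$, with $C$ so large that $\int\chi>0$. Then $\chi\le1_{[-C,C]}$, and $\hat\chi$ is supported in $[-1,1]$. For $\xi\in[-\pi,\pi]\times[-1,1]$, the characteristic function of $Y+(0,T)$ has modulus at most $(1+c\,\xi^T\Sigma_Y\xi)^{-2}$, by~\eqref{eq:block}. Under the change of variables $\xi\mapsto\Sigma_Y^{1/2}\xi$, this rectangle exhausts the plane. Fourier inversion and dominated convergence give, for $Y=(Y^{(1)},Y^{(2)})$,
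\[
\sqrt{\det\Sigma_Y}\;\E\big[\chi(Y^{(2)}+T-y_2);\,Y^{(1)}=y_1\big]\to\rho(y_\infty)\int\chi>0.
\]
Since $|T|\le4k$, this is a contradiction.
\end{proof}

\section{The Tilted Poisson Model}\label{sec:model}

Let $N=\sum M_i$ and $U=\sum U_i$. For $y>-1$ put $U_i(y)=\min(\Lambda_i,M_i/(1+y))$ and $U(y)=\sum U_i(y)$. For a \emph{budget} $b\ge0$, define
\[
\Delta_b=\sup_{y>-1}\int_0^y(U(t)-b)\,dt.
\]

\begin{Lemma}\label{lem:identity}
For all $z,\mu>0$,
\[
e^{\wred(\cE_f^n)}=\frac{n!}{z^n}\,e^{\Phi(z,\mu)}\,\E[e^{-\Delta_\mu};N=n],\qquad
e^{\wred(\cE_f^{\poi(z)})}=e^{\Phi(z,\mu)-z}\,\E e^{-\Delta_\mu}.
\]
\end{Lemma}

\begin{proof}
Fix multiplicities $m=(m_i)$ with finite sum. Since $F\ge1$, relaxing $\sum p_i=1$ to $\sum p_i\le1$ does not change the maximum likelihood. Lagrange duality in the finitely many coordinates with $m_i>0$ gives
\[
\max_{p\in\cE_f}\sum_im_i\ln p_i=\inf_{\nu>0}h(\nu),\qquad
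h(\nu)=\nu+\sum_i\max_{0\le p\le f_i}(m_i\ln p-\nu p).
\]
We have $h'(\nu)=1-\sum\min(f_i,m_i/\nu)$. Substituting $\nu=\mu(1+y)$ shows that $h(\mu)-\inf h=\Delta_\mu(m)$. Thus
\[
\max_{p\in\cE_f}\prod_i\frac{(zp_i)^{m_i}}{m_i!}=e^{\Phi(z,\mu)-\Delta_\mu(m)}\prod_iq_{a_i,\Lambda_i}(m_i).
\]
Now sum Shtarkov's formula over multiplicities.
\end{proof}

\begin{Lemma}\label{lem:delta}
\begin{enumerate}
\item If $U\le b$, then $\Delta_b\le b-U$.
\item If $U(y)\le b\le U$ for some $y>0$, then $\Delta_b\le y(U-b)$.
\item If $|y|=x\le1/4$, then $\Delta_b\ge y(U-b)-\sum H_i$, where $H_i=\int_0^y(U_i-U_i(t))\,dt$ satisfies
\[
0\le H_i\le x^2M_i1\{M_i\le\Lambda_i(1+x)\},\qquad H_i\le x(\Lambda_i(1+x)-M_i)_+.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Parts (i) and (ii), and the sign of $H_i$, hold because each $U_i(t)$ is nonincreasing. For $|t|\le x$, the difference $|U_i-U_i(t)|$ is at most $\frac43|t|M_i$ and at most $(\Lambda_i(1+x)-M_i)_+$. Integrating gives (iii).
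\end{proof}

\section{Tilted Bounded Poisson Distributions}\label{sec:single}

In this section we consider one symbol and drop its index. Let $M\sim q=q_{a,\Lambda}$ have mean $\bm$ and variance $v$. Put
\[
s=1+\sqrt v,\qquad\alpha(x)=\E[M;\,M\le\Lambda(1+x)].
\]
We can write $q(m)\propto\poi(m,m)\,\ell(m)$, where
\begin{equation}\label{eq:ell}
\ln\ell(m)=\max_{0\le t\le1}\Big(m\ln\frac{at}m+m-\Lambda t\Big),\qquad
(\ln\ell)'(m)=\ln\frac a{\max(m,\Lambda)}.
\end{equation}
Thus $\ell$ is log-concave, while $\poi(m,m)\asymp(m+1)^{-1/2}$ is decreasing. From this and the definition of $q$,
\begin{equation}\label{eq:ratio}
\frac{q(m+1)}{q(m)}\le\frac a{\max(\Lambda,m+1)}.
\end{equation}

\begin{Lemma}\label{lem:shape}
\begin{enumerate}
\item For all $m$,
\begin{equation}\label{eq:point}
q(m)\le\frac Cs\Big(1+\sqrt{\frac s{m+1}}\Big)e^{-c|m-\bm|/s}.
\end{equation}
In particular, any $j$ integers have total probability at most $C\sqrt{j/s}$.
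\item For each $\delta>0$ there is an interval of probability at least $1-\delta$, within $C_\delta s$ of $\bm$, on which $q\ge c_\delta/s$.
\item $\bm\le a$, $\ s\lesssim1+\bm$, and $\bm\le v\lesssim\bm(1+\bm)$.
\item $\ln\E e^{\theta(M-\bm)}\lesssim\theta^2v$ for $|\theta|\le c/s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Normalize $\ell$ to have maximum one, attained at $m_*$. Let $s_0$ be the number of $m$ with $\ell(m)\ge1/e$. Log-concavity gives $\ell(m)\le e^{1-|m-m_*|/s_0}$, and $\sum_m\poi(m,m)\ell(m)\gtrsim s_0/\sqrt{m_*+s_0}$. Also
\[
\frac{m_*+s_0}{m+1}\le\Big(1+\frac{s_0}{m+1}\Big)\Big(1+\frac{|m-m_*|}{s_0}\Big).
\]
This proves (i) with $m_*,s_0$ in place of $\bm,s$. Summing gives $|\bm-m_*|+s\lesssim s_0$. The bound for $j$ integers and Chebyshev's inequality give $s\gtrsim s_0$. So (i) holds. For (ii) take $\{\ell\ge\epsilon\}$. Outside this interval $\ell\le\sqrt{\epsilon\ell}$, so its complement has probability $O(\sqrt\epsilon)$.

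The sequence $m!\,q(m)$ is a supremum of geometric sequences, hence log-convex. Therefore $r(m)=(m+1)q(m+1)/q(m)$ is nondecreasing. We have $\bm=\E r(M)\le a$ and $\E M(M-1)=\E Mr(M)\ge\bm^2$, so $v\ge\bm$. The interval $[0,2\bm]$ has probability at least $1/2$, so (i) gives $s\lesssim1+\bm$.

If $\bm\ge1/100$, then $v\asymp s^2$, and the remaining claims follow from \eqref{eq:exp} and \eqref{eq:point}. Otherwise $\ell(1)/\ell(0)=e\,q(1)/q(0)\le3\bm$, so $q(m)\le(3\bm)^m$. Then $\E[M^2e^M]\lesssim\bm$, which gives them again.
\end{proof}

We divide symbols into three kinds, and write $U=\tU-D$ as follows.
\[
\begin{array}{l|l|l|l}
\text{kind}&\text{condition}&\tU&D\\\hline
\text{small}&\Lambda\le1&\Lambda1\{M>0\}&0\\
\text{free}&\Lambda>1,\ a\le\Lambda+\sqrt\Lambda&M&(M-\Lambda)_+\\
\text{saturated}&\Lambda>1,\ a>\Lambda+\sqrt\Lambda&\Lambda&(\Lambda-M)_+
\end{array}
\]
Let $X=(M,\tU)$. For a saturated symbol put $\gamma=\min(1,a/\Lambda-1)$, so that $\gamma\ge\Lambda^{-1/2}$.

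\begin{Lemma}\label{lem:kinds}
\begin{enumerate}
\item For a free symbol, $\bm\lesssim\alpha(0)$, and $\E[D^2e^{xD}]\lesssim\E[Me^{Cx^2M}]$ for $0\le x\le c$.
\item For a saturated symbol and $0\le x\le\gamma/4$, put $m_x=\lfloor\Lambda(1+x)\rfloor$, $r_x=\PP(m_x/2\le M\le m_x)$ and $D_x=(\Lambda(1+x)-M)_+$. Then, for $j\ge0$,
\[
\PP(M\le m_x-j)\lesssim e^{-\gamma j/4}r_x,\qquad\E[D_x^2e^{\gamma D_x/8}]\lesssim\alpha(x).
\]
\item For a symbol that is not free, $q\gtrsim\poi(a,\cdot)$ and $v\asymp\bm\asymp a$. For a small symbol, $q\asymp\poi(a,\cdot)$.
\item For every symbol, $\PP(D=0)\ge c$ and $\E D^2\lesssim\alpha(0)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Free symbols.} Let $m_0=\lfloor\Lambda\rfloor$. Multiplying the ratios~\eqref{eq:ratio} gives
\[
q(m_0-j)\gtrsim q(m_0)\quad(0\le j\le\sqrt\Lambda/2),\qquad
q(m_0+j)\lesssim q(m_0)e^{-cj^2/(\Lambda+j)}\quad(j\ge0).
\]
In the first range $m_0-j\ge\Lambda/2$. Hence $\PP(M>\Lambda)\lesssim\sqrt\Lambda\,q(m_0)\lesssim\PP(M\le\Lambda)$, and for $0\le x\le c$,
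\[
\E[(M+D^2)e^{xD};M>\Lambda]\lesssim\Lambda^{3/2}q(m_0)e^{Cx^2\Lambda}\lesssim\E[Me^{2Cx^2M};M\le\Lambda].
\]
This proves (i), and (iv) for free symbols.

\emph{Saturated symbols.} By~\eqref{eq:ell}, $(\ln\ell)'\ge\ln\frac{1+\gamma}{1+\gamma/4}\ge\gamma/3$ up to $m_x$. So
\begin{equation}\label{eq:left}
\frac{q(m_x-j)}{q(m_x)}\lesssim\sqrt{\frac{m_x+1}{m_x-j+1}}\,e^{-\gamma j/3}\lesssim e^{-\gamma j/4},
\end{equation}
where for $j>m_x/2$ we used $\gamma j\gtrsim\sqrt{m_x}$. By~\eqref{eq:ratio}, $q(m_x-j)\gtrsim q(m_x)$ for integers $0\le j\le1/(2\gamma)$. Thus $r_x\gtrsim q(m_x)/\gamma$. Summing~\eqref{eq:left} gives the first bound in (ii). The second follows because $\gamma^{-2}r_x\le\Lambda r_x\lesssim\alpha(x)$.

Put $\rho=e^{a-\Lambda}/G(a,\Lambda)$. Then $q\ge\rho\poi(a,\cdot)$, with equality for $m\ge\Lambda$, and $q(m_0)\le e\rho\poi(a,m_0)\lesssim\rho/\sqrt a$. By~\eqref{eq:left}, $1\le\rho+C\rho/(\gamma\sqrt a)\lesssim\rho$. So $q\gtrsim\poi(a,\cdot)$, which gives $\PP(D=0)\ge c$ and $\bm\gtrsim a$. It also shows that some $O(\sqrt a)$ integers have probability at least $c$. Hence $v\lesssim a$ by Lemma~\ref{lem:shape}(i).

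\emph{Small symbols.} The claims follow from $e^{-1}\le\max_{0\le t\le1}t^me^{-\Lambda t}\le1$.
\end{proof}

Call a symbol \emph{wide} if $s$ exceeds a sufficiently large absolute constant.

\begin{Lemma}\label{lem:blocks}
\begin{enumerate}
\item Each symbol has one or two blocks $B$, with lengths $L_B$ and weights $\omega_B$, such that $\sum\omega_BB\le q/2$. On the support of $B$, $D=0$ and $\tU$ is affine in $M$ with slope $\kappa_B\in[0,1]$. With $e_B=(1,\kappa_B)$,
\begin{equation}\label{eq:cov}
\Cov X\asymp\sum_B\omega_BL_B^2e_Be_B^T.
\end{equation}
A wide symbol has one \emph{long} block, with $L_B\asymp s$ and $\omega_B\ge c$. Its slope is $1$ if the symbol is free and $0$ otherwise. All other blocks have length one. Every block lies within $Cs$ of $\bm$, except the block $\{0,1\}$ of a wide small symbol, whose weight is $\lesssim e^{-a}$.
\item If $|\zeta|^2+\Var(\zeta\cdot X)\le c$, then $\ln\E e^{\zeta\cdot(X-\E X)}\lesssim\Var(\zeta\cdot X)$.
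\item A wide symbol also has a \emph{central} block $B^*\lesssim q$, of length $\asymp s$ and with mean within one of $\bm$. On its support, $\bm/2\le M\le\bm+s$, $\ D\le\E D$, and $\tU$ is affine with the slope of the long block.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) For a wide symbol, consider the half-line $\{D=0\}$, or $\{M\ge1\}$ if the symbol is small. It has probability at least $c$. By Lemma~\ref{lem:shape}(i) and (ii), it contains an interval of length $\gtrsim s$, within $Cs$ of $\bm$, on which $q\gtrsim1/s$. Place the long block there.

For a free symbol that is not wide, use $\{0,1\}$. Here $\bm\le C$ and $\E M^2\lesssim\bm$, so $\PP(M\le C)\ge1/2$ and $\E[M;M\le C]\ge\bm/2$ for a suitable $C$. Since $q(m+1)\le2q(m)$, we get $q(0)\gtrsim1$ and $q(1)\gtrsim\bm\gtrsim v$. For a saturated symbol that is not wide, $a\asymp1$, and we use $\{\lceil\Lambda\rceil,\lceil\Lambda\rceil+1\}$ with weight $c$.

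Give every small symbol the block $\{0,1\}$, with slope $\Lambda$ and weight $\asymp\min(1,a)e^{-a}$. If it is not wide, also give it $\{1,2\}$, with slope $0$ and weight $\asymp a^2$. For a small symbol
\begin{equation}\label{eq:small}
X=1\{M>0\}(1,\Lambda)+(M-1)_+(1,0),
\end{equation}
and each of the two scalar variables has variance $\lesssim\omega_BL_B^2$ for the block in its direction. This proves the upper bound in~\eqref{eq:cov} for every kind. The lower bound is the law of total variance.

(ii) For free and saturated symbols this is Lemma~\ref{lem:shape}(iv). For small symbols, separate the two terms of~\eqref{eq:small} by Cauchy--Schwarz. By~\eqref{eq:exp}, each contributes $O(\omega_BL_B^2(\zeta\cdot e_B)^2)$. For the second term, use \eqref{eq:point} if the symbol is wide and $q\lesssim\poi(a,\cdot)$ otherwise.

(iii) Lemma~\ref{lem:shape}(i) gives $\E(M-\bm)_+=\E(\bm-M)_+\gtrsim s$. By the Paley--Zygmund inequality, $\PP(\pm(M-\bm)\ge cs)\ge c$ for both signs. So $q\gtrsim1/s$ on $[\bm-cs,\bm+cs]$, by Lemma~\ref{lem:shape}(ii). The condition $D\le\E D$ reads $M\le\bm+\E(\Lambda-M)_+$ for a free symbol, and $M\ge\bm-\E(M-\Lambda)_+$ for a saturated one. In each case the expectation is $\gtrsim s$, by $\PP(D=0)\ge c$ and Lemma~\ref{lem:shape}(i). Since also $\bm\gtrsim s$, a block whose length is a small enough multiple of $s$ has all the stated properties.
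\end{proof}

\section{The Redundancy of Envelope Classes}\label{sec:main}

\begin{Theorem}\label{thm:main}
There is an absolute constant $C$ such that, for every envelope $f$ and every $n\ge1$,
\[
\Big|\wred(\cE_f^n)-\Psi_n+\frac12\ln V+\ln\Big(1+\frac\sigma w\Big)\Big|\le C,
\]
where $V,\sigma,w$ are evaluated at any minimizer in the definition of $\Psi_n$. Moreover,
\[
\Big|\wred\big(\cE_f^{\poi(n)}\big)-\Big(\min_{\mu\ge1}\Phi(n,\mu)-n\Big)+\ln\Big(1+\frac{\sqrt{\Var U}}w\Big)\Big|\le C,
\]
where $\Var U$ and $w$ are evaluated at $z=n$ and any minimizing $\mu$.
\end{Theorem}

The proof rests on an estimate for arbitrary pairs $(a_i,\Lambda_i)$ with $\sum(a_i+\Lambda_i)<\infty$. All but finitely many such symbols are small. Keep the definitions~\eqref{eq:defs}. From now on $\tU$, $D$, $\alpha$ and $X=(N,\tU)$ denote sums over all symbols. Let $\ts^2=\min_\kappa\Var(\tU-\kappa N)$. The definition of $w$ gives
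\begin{equation}\label{eq:w}
\alpha(1/w)\ge w^2-1,\qquad\alpha(x)\le w^2\quad(0\le x<1/w).
\end{equation}
By Lemmas~\ref{lem:shape} and~\ref{lem:kinds}, free symbols have $\bm_i\lesssim w^2$, and
\begin{equation}\label{eq:facts}
\sum_i\E D_i^2\lesssim w^2,\qquad|\sigma-\ts|\le\sqrt{\Var D}\lesssim w,\qquad\E N\le V\lesssim w^2\,\E N.
\end{equation}
Also, every saturated symbol has $\gamma_i\gtrsim1/w$. Indeed, if $\gamma_i<1/w$, then $w^2\ge\alpha_i(\gamma_i)=\E[M_i;M_i\le a_i]\gtrsim a_i\ge\gamma_i^{-2}$.

\begin{Proposition}\label{prop:local}
Suppose $\E N=n$ is a positive integer and $b=\E U+d$ with $d\ge0$. Put $\Theta=\dfrac w{\sqrt V(w+\sigma)}$.
\begin{enumerate}
\item $\E[e^{-\Delta_b};N=n]\lesssim e^d\,\Theta$.
\item There is an absolute constant $K_*\ge1$ such that $\E[e^{-\Delta_b};N=n]\gtrsim e^{-d}\,\Theta$ whenever $n\ge K_*$ and $\max(w,\sigma,d)\ge K_*$.
\end{enumerate}
\end{Proposition}

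We first deduce the theorem, and then prove the two parts of the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $G(zf_i,\mu f_i)$ is a sum of log-convex functions of $(\ln z,\mu)$, so $\Phi$ is convex in these variables. Differentiation gives
\[
z\,\partial_z\Phi=\E N,\qquad\partial_\mu\Phi=d/\mu,\quad\text{where }d=\mu-\E U.
\]
Since $\E N\le zF$ and $z\,\partial_z\E N=V\ge\E N$, each $\mu$ has a unique $z(\mu)$ with $\E N=n$, and $z(\mu)$ is continuous. Along this curve the objective is convex with derivative $d/\mu$, and $d\ge\mu-n$. Hence a minimizer $\mu_0$ exists. At $\mu_0$ we have $0\le d\le1$, because either $d=0$ or $\mu_0=1$. Beyond $\mu_0$ we have $d\ge0$.

Lemma~\ref{lem:identity} and Proposition~\ref{prop:local} now give the upper bound. They also give the lower bound if $n\ge K_*$ and $\max(w,\sigma,d)\ge2K_*$ at $\mu_0$. In the other cases it suffices to show
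\begin{equation}\label{eq:suffices}
\wred(\cE_f^n)\ge\Psi_n-\tfrac12\ln n-C,
\end{equation}
because $V\ge n$.

Suppose $n<K_*$. For any string of length $n$, some member of $\cE_f$ gives probability at least $f_i/n$ to every symbol $i$ of the string. So $\wred(\cE_f^n)\ge n\ln(F/n)$. The choice $z=n/F$, $\mu=1$ gives $\Psi_n\le n\ln(F/n)+\ln n!+n+1$. This proves~\eqref{eq:suffices}.

Suppose $n\ge K_*$ and $\max(w,\sigma,d)<2K_*$ at $\mu_0$. Along the curve, $\sigma$ and $d$ are continuous. So is $w$: it is the point where the strictly increasing function $y^2-\alpha(1/y)$ crosses one, and at a given $\mu$ the value $\alpha(1/y)$ is continuous in $\mu$ for all but countably many $y$. Since $d\to\infty$, some $\mu>\mu_0$ has $\max(w,\sigma,d)=2K_*$. There $V\lesssim n$ by~\eqref{eq:facts}, and the objective is at least $\Psi_n$. Lemma~\ref{lem:identity} and Proposition~\ref{prop:local}(ii), applied at that point, give~\eqref{eq:suffices}.

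For Poisson sampling, add one symbol with $\Lambda=0$ and parameter $a'$ such that $n'=\E N+a'$ is an integer. Its count is Poisson, and it does not affect $U$, $w$ or $\Delta_b$. Let $a'\to\infty$. Then $\sqrt{2\pi a'}\poi(a',n'-j)\to1$ for each $j$, with a uniform bound. The enlarged family has $V/a'\to1$ and $\sigma^2\to\Var U$. By dominated convergence, the proposition yields
\[
ce^{-d}\frac w{w+\sqrt{\Var U}}\le\E e^{-\Delta_b}\le Ce^d\frac w{w+\sqrt{\Var U}},
\]
the lower bound holding when $\max(w,\sqrt{\Var U},d)\ge2K_*$. At a minimizer of $\Phi(n,\cdot)$ we again have $0\le d\le1$. If the last condition fails there, increase $\mu$ until it holds with equality, which is possible since $d\ge\mu-nF$. At that point $\E e^{-\Delta_\mu}\gtrsim1$, and $\Phi(n,\mu)$ is at least its minimum. Lemma~\ref{lem:identity} completes the proof.
\end{proof}

\subsection{Upper Bound}

Let $x=c_0/w$ for a small absolute constant $c_0$. For $y=\pm x$ define
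\[
g_i=\exp\big(H_i+y(D_i-\E D_i)\big),
\]
with $H_i$ as in Lemma~\ref{lem:delta}. Apply Lemma~\ref{lem:delta}(iii), giving $y$ the sign of $\tU-\E\tU$. This yields
\[
e^{-\Delta_b}\le e^d\sum_{y=\pm x}e^{-x|\tU-\E\tU|}\prod_ig_i.
\]
So we fix $y$, and must show that
\begin{equation}\label{eq:goal}
I:=\E\Big[e^{-x|\tU-\E\tU|}\prod_ig_i;\,N=n\Big]\lesssim\Theta.
\end{equation}

\begin{Lemma}\label{lem:weights}
We have $\E\ln g_i\ge0$ and $\prod_i\E g_i^2\le C$. On the blocks of Lemma~\ref{lem:blocks}(i), $g_i\ge c$. The measure $g_iq_i$ satisfies~\eqref{eq:point}, with the same $\bm_i$ and $s_i$.
\end{Lemma}

\begin{proof}
The first claim holds since $H_i\ge0$. On the blocks, $D_i=0$ and $x\E D_i\le C$, so $g_i\ge c$. For the product it suffices, by~\eqref{eq:w}, to show $\ln\E g_i^2\lesssim x^2\alpha_i(x)$.

For a small symbol this follows from $H_i\le x^2$ and $\E H_i\le x^2\alpha_i(x)$. For a saturated symbol, $|H_i+yD_i|\le2xD_{i,x}$, and $x\le\gamma_i/32$ if $c_0$ is small. So it follows from~\eqref{eq:exp} with $Z=2(H_i+yD_i)$ and Lemma~\ref{lem:kinds}(ii).

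For a free symbol, $x^2(1+\bm_i)\lesssim c_0^2$. For $\theta\asymp x^2$, Lemma~\ref{lem:shape}(iii) and (iv) give $\ln\E e^{\theta M_i}\lesssim\theta\bm_i$, and hence $\E[M_ie^{\theta M_i}]\le(\E e^{2\theta M_i}-1)/\theta\lesssim\bm_i$. By Cauchy--Schwarz, \eqref{eq:exp} and Lemma~\ref{lem:kinds}(i),
\[
2\ln\E g_i^2\le\ln\E e^{4x^2M_i}+8x^2\E[D_i^2e^{4xD_i}]\lesssim x^2\bm_i\lesssim x^2\alpha_i(x).
\]

The last claim is clear for small symbols, where $g_i\le C$. For the others, $e^{H_i-yU_i}q_i$ is proportional to $q_{a_i,\Lambda_i(1+y)}$, as is seen by differentiating $\ln\max_tt^me^{-\Lambda_i(1+y)t}$ in $y$. Since $U_i+D_i$ is affine in $M_i$, the measure $g_iq_i/\E g_i$ is again of the form $q_{a',\Lambda'}$. Here $1\le\E g_i\le C$. Cauchy--Schwarz gives $\E[g_i(M_i-\bm_i)^2]\lesssim s_i^2$, and $g_i\ge c$ on the blocks. So the new mean is within $Cs_i$ of $\bm_i$, and the new value of $s$ is $\asymp s_i$. Apply Lemma~\ref{lem:shape}(i).
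\end{proof}

\paragraph{Separating the widest free symbol.}
Label by $1$ and $2$ the free symbols with the two largest variances, $v_1\ge v_2$. Label by $0$ the symbol of largest variance among those that are not free. If any of these is missing, use a variable that is identically zero. Call the other symbols \emph{ordinary}. With $\mathbf e=(1,1)$, put
\[
\Sigma_0=\sum_{i\ne1}\Cov X_i+\diag(1,w^2),\qquad\Sigma_1=\Sigma_0+v_1\mathbf e\mathbf e^T,\qquad\tau=\|\mathbf e\|_{\Sigma_0}\le\sqrt2.
\]
Then
\begin{equation}\label{eq:det}
(1+v_1\tau^2)\det\Sigma_0=\det\Sigma_1\ge V(\ts^2+w^2).
\end{equation}
For measures $\nu_i$ on the counts, let
\[
J(\nu)=\int1\{N=n\}\,e^{-x|\tU-\E\tU|/2}\,d\textstyle\prod_i\nu_i.
\]
Split $I=I'+I''$ according to whether $M_1\ge\bm_1/2$ or not. Then $I'\le J(\nu')$, where $\nu_i'=g_iq_i$, except that $\nu'_1$ is restricted to $m\ge\bm_1/2$.

For $I''$, take $\zeta=c_1\Sigma_0^{-1}\mathbf e/\tau$, with $c_1\le c_0/2$ a small constant. Then $\zeta^T\Sigma_0\zeta=c_1^2$, $\zeta\cdot\mathbf e=c_1\tau$ and $|\zeta_2|\le x/2$. When $N=n$ and $M_1<\bm_1/2$,
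\[
\sum_{i\ne1}\zeta\cdot(X_i-\E X_i)=\zeta_2(\tU-\E\tU)-c_1\tau(M_1-\bm_1)\ge\frac{c_1\tau\bm_1}2-\frac x2|\tU-\E\tU|.
\]
So $I''\le e^{-c_1\tau\bm_1/2}J(\nu'')$, where $\nu''_1=g_1q_1$ and $\nu''_i=e^{\zeta\cdot(X_i-\E X_i)}g_iq_i$ for $i\ne1$. We will show
\begin{equation}\label{eq:J}
J(\nu')\lesssim w/\sqrt{\det\Sigma_1},\qquad J(\nu'')\lesssim w/\sqrt{\det\Sigma_0}.
\end{equation}
Since $v_1\lesssim(1+\bm_1)^2$, we have $e^{-c_1\tau\bm_1/2}\lesssim(1+v_1\tau^2)^{-1/2}$. Thus \eqref{eq:J}, \eqref{eq:det} and \eqref{eq:facts} imply~\eqref{eq:goal}.

\paragraph{The ordinary symbols.}
Let $\nu$ be $\nu'$ or $\nu''$. Each $\nu_i$ with $i\ne1$ has mass at least one, by Jensen's inequality. Any product of the masses is at most $C$, by Cauchy--Schwarz and Lemmas~\ref{lem:blocks}(ii) and~\ref{lem:weights}.

By~\eqref{eq:cov}, $|\zeta\cdot e_B|s_i\lesssim c_1$ for the long block of each wide symbol $i\ne1$. So $\nu_i\gtrsim q_i$ on the blocks of ordinary symbols, with one exception: the block $\{0,1\}$ of a wide small symbol with $|\zeta_1|a_i>1$. Such a symbol has $\Var(\zeta\cdot X_i)\gtrsim\zeta_1^2a_i\ge|\zeta_1|$, so there are $O(1/|\zeta_1|)$ of them. The exceptional blocks therefore have total weight $\lesssim e^{-1/|\zeta_1|}/|\zeta_1|\le1$.

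For $\xi\in\Omega=[-\pi,\pi]\times[-1/w,1/w]$, \eqref{eq:block} now gives
\begin{equation}\label{eq:ordinary}
\prod_{i\text{ ordinary}}\Big|\int e^{\mathrm i\xi\cdot X_i}d\nu_i\Big|\lesssim e^{-cW},\qquad
W=\sum_B\omega_B\min\big(1,L_B^2(\xi\cdot e_B)^2\big),
\end{equation}
where the sum is over all blocks of ordinary symbols.

\paragraph{Symbols $0$, $1$ and $2$.}
Call a measure \emph{$L$-smooth} if it is dominated by the convolution of a block of length $\asymp L$ with a measure of mass at most $C$. Covering the integers by intervals of length $\lceil L\rceil$ shows that a measure bounded by $CL^{-1}e^{-c|m-m'|/L}$, for some $m'$, is $L$-smooth.

If $c_1$ is small, the measures $\nu_0,\nu_1,\nu_2$ all satisfy~\eqref{eq:point}. For symbol $0$ we have $1+\bm_0\asymp s_0^2$, so the exponential in~\eqref{eq:point} absorbs the square root. Thus $\nu_0$ is $s_0$-smooth. Replacing $\tU_0$ by the constant $\Lambda_0$ changes $J$ by a bounded factor. On the support of $\nu_1'$ we have $m+1\gtrsim s_1$, so $\nu_1'*\nu_2'$ is $s_1$-smooth.

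Finally, $\nu_1''*\nu_2''$ is $s_2$-smooth. To see this, let $L=\lceil s_2\rceil$ and $\beta(m)=(L(m+1))^{-1/2}1\{0\le m<L\}$. On $[0,L)$, both measures are $\lesssim\beta$. On each later interval $[jL,(j+1)L)$, the bound~\eqref{eq:point} varies by a bounded factor, and $\beta(m-jL)\ge1/L$. So each measure is dominated by the convolution of $\beta$ with a measure of bounded mass. It remains to note that $\beta*\beta\lesssim1/L$, with support in $[0,2L)$.

\paragraph{Proof of~\eqref{eq:J}.}
Let $(L,\Sigma)=(s_1,\Sigma_1)$ for $\nu'$, and $(L,\Sigma)=(s_2,\Sigma_0)$ for $\nu''$. Replace $\nu_0$ and $\nu_1*\nu_2$ by the dominating measures, and let $\varphi$ be the Fourier transform of the resulting measure of $X$. Put $W'=s_0^2\xi_1^2+L^2(\xi\cdot\mathbf e)^2$. By \eqref{eq:block} and \eqref{eq:ordinary}, $|\varphi|\lesssim(1+W')^{-2}e^{-cW}$ on $\Omega$.

Every block of an ordinary symbol has $L_B^2(\xi\cdot e_B)^2\lesssim1+W'$. So~\eqref{eq:cov} gives $1+\xi^T\Sigma\xi\lesssim(1+W')(1+W)$, and therefore $|\varphi(\xi)|\lesssim(1+\xi^T\Sigma\xi)^{-2}$ on $\Omega$.

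We finish with Esseen's smoothing argument. Let $\chi(u)=\sum_\pm\sin^2((u\pm\pi/2)/2)/(u\pm\pi/2)^2$. Then $\hat\chi$ is bounded and supported in $[-1,1]$, and $\chi(u)\gtrsim(1+u^2)^{-1}$. Hence $e^{-x|u|/2}\lesssim\chi(u/w)$, and Fourier inversion gives
\[
J(\nu)\lesssim w\int_\Omega|\varphi|\lesssim\frac w{\sqrt{\det\Sigma}}.
\]
This proves Proposition~\ref{prop:local}(i).\qed

\subsection{Lower Bound}

We choose absolute constants $K,\epsilon,\delta,k,\eta,\lambda,w_*$ in this order, and then $K_*$. The constants $\epsilon,\delta,\eta$ are small and the others large. In Steps 1--4, the implicit constants do not depend on these choices.

\paragraph{Step 1: Conditioning.}
Let $\Sigma=\Cov X+\diag(0,k^2)$, and assume $n\ge k^2$. Each $\tU_i$ is $1$-Lipschitz in $M_i$, so $\kappa=\Cov(N,\tU)/V$ satisfies $|\kappa|\le1$. Hence
\begin{equation}\label{eq:norm}
\det\Sigma=V(\ts^2+k^2),\qquad
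\|y\|_\Sigma^2=\frac{y_1^2}V+\frac{(y_2-\kappa y_1)^2}{\ts^2+k^2}\le\frac{3|y|^2}{k^2}.
\end{equation}
By~\eqref{eq:cov}, $\sum_B\omega_BL_B^2\|e_B\|_\Sigma^2\le C$. Let $\cJ$ consist of the symbols having a block with $L_B\|e_B\|_\Sigma>\delta$, together with at most one further wide symbol chosen in Step 3. For large $k$ such blocks are long. So all symbols of $\cJ$ are wide, and $|\cJ|\le J_0:=C/\delta^2$.

For $i\in\cJ$, replace $q_i$ by its central block. The expectation of a nonnegative variable under the original law is at least $c^{J_0}$ times its expectation under the new law. Probabilities below refer to the new law, while $\E X_i$, $\E D_i$ and $\E U$ keep their original values.

For $i\notin\cJ$, generate $M_i$ as a mixture. With probability $\omega_B$, \emph{mark} its block $B$ and draw from $B$. Otherwise leave the symbol unmarked and draw from the remainder. The probability that $i$ is unmarked and $M_i=m$ is at least $q_i(m)/2$. Almost surely, only finitely many blocks are marked.

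Let $\cG$ record the marks and the counts of unmarked symbols outside $\cJ$. It determines $D_i$ for $i\notin\cJ$. Given $\cG$, the vector $X$ is a constant plus a sum $Y$ of independent blocks. Let $\Gamma$ be the conditional covariance of the part of $Y$ outside $\cJ$, and let $\bar\Gamma=\E\Gamma$. By~\eqref{eq:cov}, $\bar\Gamma\asymp\sum_{i\notin\cJ}\Cov X_i$.

\paragraph{Step 2: A good event.}
Among $i\notin\cJ$, take an index with the largest $\E D_i$. Its $D_i$ vanishes with probability at least $c$. Applying Lemma~\ref{lem:feige} to the others shows that $\sum_{i\notin\cJ}(\E D_i-D_i)\ge0$ with probability at least an absolute constant $p_0>0$. By Chebyshev's inequality, each of the following fails with probability at most $C/K^2$:
\begin{gather}
\sum_{i\notin\cJ}(\E D_i-D_i)\le Kw,\notag\\
\sum_{i\notin\cJ}\big(\E[X_i\mid\cG]-\E X_i\big)\in\{\bar\Gamma^{1/2}y:|y|\le K\},\label{eq:mean}\\
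\big\|\Sigma^{-1/2}(\Gamma-\bar\Gamma)\Sigma^{-1/2}\big\|\le K\delta.\label{eq:gamma}
\end{gather}
For~\eqref{eq:gamma}, the second moment is $\lesssim\sum\omega_BL_B^4\|e_B\|_\Sigma^4\lesssim\delta^2$, the sum being over blocks outside $\cJ$.

Choose $K$ so that all four conditions hold on a $\cG$-measurable \emph{good} event of probability at least $p_0/2$. For $i\in\cJ$ we have $0\le\E D_i-D_i\lesssim w$. So on the good event
\begin{equation}\label{eq:sign}
0\le(U-\E U)-(\tU-\E\tU)\le K_1w,\qquad K_1=K+CJ_0.
\end{equation}

\paragraph{Step 3: Room to correct the mass.}
Suppose $w\ge w_*$. We show that, outside a $\cG$-measurable event of probability at most $p_0/4$,
\begin{equation}\label{eq:room}
\sum_iM_i1\{M_i\le\Lambda_i(1+K_2/w)\}\ge w^2/K_2,
\end{equation}
where $K_2$ depends only on $\eta$ and $\lambda$. Take $w_*\ge\max(1/\eta,4\lambda)$. Call a symbol \emph{heavy} if it is free with $\bm_i\ge\eta w^2$, or saturated with $\Lambda_i\ge\eta w^2$. Call the others \emph{light}.

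First suppose that some heavy symbol is free or has $a_i\le\Lambda_i(1+4\lambda/w)$. It is wide if $w_*$ is large, and we include it in $\cJ$. We have $\Lambda_i\ge\eta w^2/2$, and on its central block $M_i\gtrsim\eta w^2$. If it is free, then $D_i\le\E D_i\lesssim\sqrt{\Lambda_i}$ gives $M_i\le\Lambda_i+C\sqrt{\Lambda_i}$. If it is saturated, then $M_i\le a_i+C\sqrt{a_i}$. This symbol alone gives~\eqref{eq:room}.

Otherwise every heavy symbol is saturated with $\gamma_i\ge4\lambda/w$. By~\eqref{eq:w}, either the light or the heavy symbols contribute at least $w^2/4$ to $\alpha(1/w)$.

Suppose the light symbols do. Each contributes $O(\eta w^2)$, so for small $\eta$ those outside $\cJ$ contribute some $A\ge w^2/8$. For these, let $Z_i=M_i1\{i\text{ unmarked},\,M_i\le\Lambda_i(1+1/w)\}$. Then $\E Z_i\ge\alpha_i(1/w)/2$ and $\E Z_i^2\lesssim\eta w^2\alpha_i(1/w)$. For free symbols the second bound uses $\E M_i^2\lesssim\bm_i(1+\bm_i)$ and $\bm_i\lesssim\alpha_i(0)$. For the others it uses $Z_i\le2\eta w^2$. Chebyshev's inequality gives $\PP(\sum Z_i<A/4)\lesssim\eta$, which suffices.

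Suppose the heavy symbols do. Apply Lemma~\ref{lem:kinds}(ii) with $x=\lambda/w$ and $j=m_x-m_{1/w}\ge\lambda\Lambda_i/(2w)$. It gives
\[
\alpha_i(1/w)\lesssim\Lambda_ie^{-\lambda^2\Lambda_i/(2w^2)}r_{i,x}\lesssim\frac{w^2}{\lambda^2}\,r_{i,x}.
\]
So the $r_{i,x}$ of heavy symbols outside $\cJ$ sum to at least $c\lambda^2-J_0$. Except with probability $e^{-(c\lambda^2-J_0)/2}$, one of these symbols is unmarked and has $\eta w^2/4\le M_i\le\Lambda_i(1+\lambda/w)$. Taking $\lambda$ large proves~\eqref{eq:room}.

When $w\ge w_*$, we remove the exceptional event from the good event. Its probability remains at least $p_0/4$.

\paragraph{Step 4: The local probability.}
Condition on a good outcome of $\cG$. We apply Lemma~\ref{lem:hit}, with $\epsilon$ chosen for $K$, to the target $(n,\E\tU+u)$ for $X$. Here $|u|\le c_2\ts$, with $c_2$ a small absolute constant.

Up to constant factors, the central blocks have the covariance of the symbols of $\cJ$, apart from a matrix of norm $O(J_0)$ that comes from their blocks $\{0,1\}$. So \eqref{eq:cov}, \eqref{eq:norm} and \eqref{eq:gamma} give $\Sigma_Y\asymp\Sigma$, once $\delta$ is small and $k$ is large. The same choices ensure that $\Sigma_Y\succeq\epsilon^{-2}I$, and that $L_B\|e_B\|_{\Sigma_Y}\le\epsilon$ for every marked block.

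By~\eqref{eq:gamma}, $|\bar\Gamma^{1/2}\xi|\le|\Gamma^{1/2}\xi|+\sqrt{K\delta}\,|\Sigma^{1/2}\xi|$ for all $\xi$. Comparing support functions, the vector in~\eqref{eq:mean} is $\Gamma^{1/2}y''$, with $|y''|\le K$, plus a vector of $\Sigma$-norm at most $K\sqrt{K\delta}$. The central blocks shift the mean by a vector of $\Sigma$-norm $O(J_0/k)$. Also $\|(0,u)\|_\Sigma\le c_2$. With our choice of constants, these three errors have total $\Sigma_Y$-norm at most $1/2$. Lemma~\ref{lem:hit} gives
\begin{equation}\label{eq:hit}
\PP\big(N=n,\ |\tU-\E\tU-u|\le C_1k\ \big|\ \cG\big)\gtrsim\frac\epsilon{\sqrt{V(\ts^2+k^2)}},
\end{equation}
where $C_1$ is absolute.

\paragraph{Step 5: Conclusion.}
Implicit constants may now depend on the absolute constants chosen above.

Suppose $w\ge w_*$, and let $0\le u\le\min(w,c_2\ts)$. On the good event and the event in~\eqref{eq:hit}, \eqref{eq:sign} gives
\[
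-d-C_1k\le U-b\le K_3w,\qquad K_3=1+C_1k+K_1.
\]
Put $y_0=K_2/w$ and $y=y_0+4K_2K_3/w$, and take $w_*$ so large that $y\le1$. By~\eqref{eq:room},
\[
U-U(y)\ge U(y_0)-U(y)\ge\frac{w^2}{K_2}\cdot\frac{y-y_0}4=K_3w.
\]
So $U(y)\le b$, and Lemma~\ref{lem:delta}(i) and (ii) give $\Delta_b\le d+C$. Now sum~\eqref{eq:hit} over the disjoint windows with $u=0,3C_1k,6C_1k,\dots$ in the allowed range. Under the original law,
\[
\E[e^{-\Delta_b};N=n]\gtrsim e^{-d}\,\frac{1+\min(w,\ts)}{\sqrt V(1+\ts)}\gtrsim e^{-d}\,\Theta.
\]

Suppose $w<w_*$. On the same events, $|U-\E U-u|\le K_4:=C_1k+K_1w_*$. If $K_*$ is large, the hypothesis and~\eqref{eq:facts} imply that $d\ge K_4$ or $c_2\ts\ge K_4$. Take $u=0$ in the first case and $u=-K_4$ in the second. Then $0\le b-U\le d+2K_4$, so $\Delta_b\le d+2K_4$. The expectation is therefore $\gtrsim e^{-d}/(\sqrt V(1+\ts))\gtrsim e^{-d}\Theta$. This proves Proposition~\ref{prop:local}(ii).\qed

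\section{Step Envelopes}\label{sec:step}

We first record how accurate the convex program is without the variance corrections. Step envelopes will show that both of the resulting bounds are attained.

\begin{Corollary}\label{cor:simple}
For all $f$ and $n$, $\ \Psi_n-\ln n-C\le\wred(\cE_f^n)\le\Psi_n-\frac12\ln n+C$.
\end{Corollary}

\begin{proof}
Free symbols do not contribute to $N-\tU$. For the others, $\Var(M_i-\tU_i)\le v_i\lesssim\bm_i$. So $\ts^2\lesssim n$. Also $w^2\le1+n$. By~\eqref{eq:facts},
\[
n\le V(1+\sigma/w)^2\lesssim n(w^2+\ts^2)\lesssim n^2.\qedhere
\]
\end{proof}

Fix $\lambda\ge1$, and consider $n\ge\lambda$ symbols with $f_i=\lambda/n$. For $\lambda>1$ the two sides of~\eqref{eq:old} differ by order $n$. Let
\[
\psi(\lambda)=\min_{a>0,\ \Lambda\ge0}\Big\{\frac\Lambda\lambda-1-\ln\frac a\lambda+\ln G(a,\Lambda)\Big\}.
\]
Let $a_*$ solve $a=1+(e-1)e^{-a}$, and put
\[
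\lambda_0=\frac e{e-1}\approx1.58,\qquad\lambda_1=\frac{a_*}{1-e^{-a_*}}\approx1.87.
\]

\begin{Theorem}
For this envelope,
\[
\wred(\cE_f^n)=
\begin{cases}
\psi(\lambda)\,n-\frac12\ln n+O_\lambda(1)&\text{if }\lambda_0<\lambda<\lambda_1,\\
\psi(\lambda)\,n+O_\lambda(1)&\text{otherwise.}
\end{cases}
\]
Neither coefficient of $\ln n$ in Corollary~\ref{cor:simple} can be improved.
\end{Theorem}

\begin{proof}
In this proof constants may depend on $\lambda$. Since $\partial_\mu\Phi\le1$, allowing $\mu\ge0$ changes $\Psi_n$ by at most one. Substituting $z=an/\lambda$ and $\mu=\Lambda n/\lambda$, and using Stirling's formula, gives $\Psi_n=\psi(\lambda)n+\frac12\ln n+O(1)$.

Minimizing over $a$ imposes $\E M_1=1$ and leaves a convex function of $\Lambda$. For $\Lambda\le1$, the condition reads $a=1+(e^\Lambda-1)e^{-a}$, and the derivative of this function is
\[
\frac1\lambda-\PP(M_1>0)=\frac1\lambda-\frac{1-e^{-a}}a.
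\]
It equals $1/\lambda-1/\lambda_0$ at $\Lambda=0$ and $1/\lambda-1/\lambda_1$ at $\Lambda=1$. There are three cases, and in each $V\asymp n$.

If $\lambda\le\lambda_0$, then $\mu=1$ is optimal. So $U\le\lambda$ and $\sigma=O(1)$.

If $\lambda_0<\lambda<\lambda_1$, the optimal $\Lambda$ lies in $(0,1)$ and does not depend on $n$. Then $\alpha(x)=0$ whenever $\Lambda(1+x)<1$, so $w=O(1)$. Since $U_1=\Lambda1\{M_1>0\}$ is not affine in $M_1$, we have $\sigma^2\asymp n$.

If $\lambda\ge\lambda_1$, some fixed $\Lambda\ge1$ is optimal. Then $w^2\ge n\PP(M_1=1)\gtrsim n\gtrsim\sigma^2$.

Theorem~\ref{thm:main} gives the stated expansions. The middle case attains the lower bound of Corollary~\ref{cor:simple}, and the other two attain the upper bound.
\end{proof}

\section{A Note on the Scope of the Result}

The constant in Theorem~\ref{thm:main} is absolute, but we have not computed it, because Lemma~\ref{lem:hit} is proved by compactness. Like~\eqref{eq:old}, the theorem concerns worst-case redundancy. For expected redundancy it gives only an upper bound.

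\end{document}
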